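\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[A short proof of the singularity of Sobolev spaces]{A short proof of the singularity of Sobolev spaces on Laakso-type fractal spaces}
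\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 31E05, 46E36}
\keywords{Laakso-type fractals, iterated graph systems, Sobolev spaces, singularity, H\"older's inequality}

\begin{document}

\begin{abstract}
Anttila, Eriksson-Bique and Shimizu proved that on the Laakso diamond space, and on a class of related fractals, Sobolev spaces with different exponents share no non-constant function. We give a short proof of the general form of their theorem. It starts from the definitions and consists of one telescoping sum and H\"older's inequality. Energy measures, weak derivatives and closability play no role. The argument removes one of the three hypotheses of the theorem and also yields the companion result on Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the \emph{singularity of Sobolev spaces}, a phenomenon discovered by Anttila, Eriksson-Bique and Shimizu \cite{AES}. The whole argument is already visible on the \emph{Laakso diamond space} \cite{LP}, so we describe this case first.

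\begin{example}\label{ex:diamond}
Let $G_1$ be the graph in Figure \ref{fig:diamond}, and obtain $G_{n+1}$ from $G_n=(V_n,E_n)$ by substituting a copy of $G_1$ for each edge. The Laakso diamond $X$ is the limit of these graphs after rescaling by $4^{-n}$. Each edge of $G_n$ corresponds to a cell of $X$, and the measure $\mu$ gives this cell the mass $6^{-n}$.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(2,0)--(3.5,1)--(5,0)--(7,0);
\draw (2,0)--(3.5,-1)--(5,0);
\foreach \x/\y in {0/0,2/0,3.5/1,3.5/-1,5/0,7/0} \fill (\x,\y) circle (1.6pt);
\node at (-0.45,0) {$v_+$}; \node at (7.45,0) {$v_-$};
\node at (1,0.3) {$1$}; \node at (6,0.3) {$1$};
\node at (2.55,0.85) {$\frac12$}; \node at (4.45,0.85) {$\frac12$};
\node at (2.55,-0.85) {$\frac12$}; \node at (4.45,-0.85) {$\frac12$};
\end{tikzpicture}
\caption{The generator of the Laakso diamond and a unit flow $J$ from $v_+$ to $v_-$.}
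\label{fig:diamond}
\end{figure}

\subsection{Singularity of Sobolev spaces}
For $p\in(1,\infty)$ let $\cM_p$ be the $p$-capacity between $v_+$ and $v_-$ in $G_1$. A continuous function $f$ on $X$ has the energy
\[
\mathsf{E}_p(f):=\lim_{n\to\infty}\cM_p^{-n}\sum_{\{v,w\}\in E_n}\abs{f(v)-f(w)}^p,
\]
and the Sobolev space $\sF_p$ is the domain of the closure of $\mathsf{E}_p$ in $L^p(X,\mu)$.

\begin{theorem}[\cite{AES}]\label{thm:diamond}
On the Laakso diamond, if $p_1,p_2\in(1,\infty)$ are distinct, then every $f\in\sF_{p_1}\cap\sF_{p_2}$ is constant $\mu$-almost everywhere.
\end{theorem}

This is a special case of \cite[Theorem 8.1]{AES}, which treats the Laakso-type spaces of \cite{AE} under three conditions (A), (B) and (C). We prove the general result as Theorem \ref{thm:main}, and we do so without condition (A). The same method shows that the Sobolev spaces of the diamond contain no non-constant Lipschitz function, which is another result of \cite{AES}; see Theorem \ref{thm:Lip}.

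\subsection{Proof of Theorem \ref{thm:diamond} (Outline)}
Let $\omega_{p,n}(f)$ be the $L^p$ mean oscillation of $f$ at level $n$, and put $\Lambda_p:=(6/\cM_p)^{1/p}$. A single discrete Poincar\'e inequality gives both
\begin{align*}
\omega_{p,n}(f)&\le C\Lambda_p^{-n} &&\text{if } f\in\sF_p,\\
\omega_{p,n}(f)&\ge c\,\Lambda_p^{-n} &&\text{if } f\in L^p(X,\mu)\text{ is not constant},
\end{align*}
with constants $c,C>0$ that do not depend on $n$. Let $r$ be the harmonic mean of $p_1$ and $p_2$. H\"older's inequality gives $\omega_{r,n}(f)^2\le\omega_{p_1,n}(f)\,\omega_{p_2,n}(f)$. Hence a non-constant function in $\sF_{p_1}\cap\sF_{p_2}$ forces
\[
\Lambda_r^2\ge\Lambda_{p_1}\Lambda_{p_2}.
\]
However, the flow $J$ in Figure \ref{fig:diamond} is optimal for every exponent, so that $\Lambda_p=6^{1/p}\norm{J}_{p/(p-1)}$. H\"older's inequality for the vector $(1,\frac12,\frac12,\frac12,\frac12,1)$ is strict, and it says that $\Lambda_r^2<\Lambda_{p_1}\Lambda_{p_2}$.

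\subsection{Relation to earlier work}
The proof in \cite{AES} constructs energy measures and a weak derivative, and uses them to attach to $f\in\sF_{p_1}\cap\sF_{p_2}$ one measure for each exponent. These two measures are mutually singular by the law of large numbers. To see that they are also equal, the traces of $f$ in the two spaces are identified, which requires closability, reflexivity and Mazur's lemma. None of these steps occurs below. The oscillation is continuous on $L^p$, so we never take the trace of a discontinuous function.

We take from \cite{AES} the definitions, and we invoke none of its lemmas. We do borrow two of its ideas, and give full proofs of both. The first estimate in Lemma \ref{lem:step} is the strong monotonicity of \cite[Subsection 4.2]{AES}. Proposition \ref{prop:PI} is a variant of the Poincar\'e inequality of \cite[Subsection 4.3]{AES}, whose averaging method goes back to Cheeger and Kleiner \cite[Section 5]{CK}.

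Interpolating Besov-type seminorms by H\"older's inequality is standard; see for instance \cite[Proposition 4.17]{ABCRST}. So is the principle that a function whose oscillation decays faster than a critical rate is constant \cite{Bre,Bau}. Our strict H\"older inequality resembles the Hellinger integral in Kakutani's theorem on product measures \cite{Kak}. Strict \emph{monotonicity} in $p$ of scaling exponents was used by Kajino and Shimizu \cite{KS} to prove singularity of energy measures, and was established in general settings by Yang \cite{Yang}. What we add is the observation that singularity of Sobolev spaces follows from strict \emph{convexity} of the $p$-walk dimension; see Proposition \ref{prop:criterion} and Remark \ref{rem:convex}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and Section \ref{sec:PI} the discrete Poincar\'e inequality. In Section \ref{sec:sing} we prove the main theorem, and then turn to Lipschitz functions and to two examples left open in \cite{AES}.

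\section{Preliminary}\label{sec:prelim}

We describe the setting of \cite[Assumption 4.1]{AES}. Throughout, $q$ is the conjugate exponent of $p\in(1,\infty)$.

\subsection{Iterated graph systems}
Let $G_1=(V_1,E_1)$ be a finite connected graph without loops, possibly with multiple edges, and let $N:=\abs{E_1}$. The endpoints of each edge $e$ are labeled $e^+$ and $e^-$. Let $I$ be a non-empty finite set, and let $\phi_\pm\colon I\to V_1$ be injections with disjoint images $I_\pm$.

\begin{assumption}\label{ass:geom}
Each vertex of $I_+\cup I_-$ has degree one, and no edge has both of its endpoints in $I_+\cup I_-$.
\end{assumption}

In the terminology of \cite{AES}, this is a simple, doubling and non-degenerate \emph{iterated graph system}. It generates graphs $G_n=(V_n,E_n)$ as follows. The graph $G_0$ is a single edge. To obtain $G_{n+1}$, take one copy of $G_1$ for each $u\in E_n$. Denote the copies of $z\in V_1$ and $e\in E_1$ by $u\cdot z$ and $ue$, and set $(ue)^\pm:=u\cdot e^\pm$. Then, for each $v\in V_n$ and $a\in I$, glue all vertices $u\cdot\phi_\pm(a)$ with $u^\pm=v$ into one vertex $v\cdot a$. Thus
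\begin{equation}\label{eq:glue}
u\cdot\phi_\pm(a)=u^\pm\cdot a,
\end{equation}
and $E_n=E_1^n$ is the set of words of length $n$. By Assumption \ref{ass:geom}, each new edge has an endpoint that is not glued to anything, so $G_n$ has no loops.

\subsection{Potentials and flows}
For $h\colon V_n\to\R$ and $u\in E_n$ let $\nabla h(u):=h(u^+)-h(u^-)$. We write $\norm{\cdot}_p$ for the norm of $\ell^p(E_1)$. The divergence of $J\colon E_1\to\R$ is $\divr J(z):=\sum_{e^+=z}J(e)-\sum_{e^-=z}J(e)$, so that
\begin{equation}\label{eq:parts}
\sum_{z\in V_1}\divr J(z)\,g(z)=\sum_{e\in E_1}J(e)\nabla g(e)\quad\text{for all } g\colon V_1\to\R.
\end{equation}
We call $J$ a \emph{unit flow} if $\divr J$ vanishes outside $I_+\cup I_-$ and has sum $1$ over $I_+$.

The \emph{optimal flow} $J_p$ minimizes $\norm{J}_q$ among unit flows. The \emph{optimal potential} $U_p$ minimizes $\norm{\nabla U}_p^p$ among functions with $U=1$ on $I_+$ and $U=0$ on $I_-$, and $\cM_p>0$ is the value of this minimum. Both minimizers are unique by strict convexity. They are related by a classical duality \cite{NY}, whose proof we include.

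\begin{lemma}\label{lem:dual}
We have $\divr J_p\ge0$ on $I_+$, $\norm{J_p}_1\ge2$, and
\begin{equation}\label{eq:dual}
\norm{J_p}_q=\cM_p^{-1/p},\qquad \abs{\nabla U_p}=\abs{J_p}^{q-1}/\norm{J_p}_q^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $J:=\cM_p^{-1}\sgn(\nabla U_p)\abs{\nabla U_p}^{p-1}$. Then $\norm{J}_q=\cM_p^{-1/p}$ and $\sum_e J(e)\nabla U_p(e)=1$. The Euler--Lagrange equation of $U_p$ says that $\divr J=0$ outside $I_+\cup I_-$, so $J$ is a unit flow by \eqref{eq:parts}. Every unit flow $J'$ satisfies $1=\sum_eJ'(e)\nabla U_p(e)\le\norm{J'}_q\cM_p^{1/p}$. Hence $J=J_p$, and \eqref{eq:dual} follows.

Truncation shows that $U_p\le1$, so $\divr J\ge0$ on $I_+$. Finally, $\divr J$ has sum $1$ over $I_+$ and sum $-1$ over $I_-$, and no edge contributes to both sums. Thus $\norm{J}_1\ge2$.
\end{proof}

The remaining standing assumption is the \emph{conductively uniform property}. It is automatic when $\abs{I}=1$, as on the diamond.

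\begin{assumption}\label{ass:CU}
For all $p\in(1,\infty)$ and $a\in I$,
\[
\nu_p(a):=\divr J_p(\phi_+(a))=-\divr J_p(\phi_-(a)).
\]
\end{assumption}

By Lemma \ref{lem:dual}, $\nu_p$ is a probability distribution on $I$, and
\begin{equation}\label{eq:Lambda}
\Lambda_p:=(N/\cM_p)^{1/p}=N^{1/p}\norm{J_p}_q\ge\norm{J_p}_1\ge2 .
\end{equation}

\subsection{Limit space}
Equip $\Sigma:=E_1^{\N}$ with the product topology and the uniform product measure $\fm$. Let $x|_n\in E_n$ be the word formed by the first $n$ letters of $x\in\Sigma$, and let $\Sigma_u:=\{x: x|_n=u\}$ for $u\in E_n$.

The limit space $X$ is obtained from $\Sigma$ by identifying $x$ and $y$ whenever $x|_n$ and $y|_n$ share a vertex for every $n$. Let $\chi\colon\Sigma\to X$ be the projection and $\mu:=\chi_*\fm$. The space $X$ is equipped with a visual metric $d$ \cite[Subsection 3.6]{AES}. This means in particular that
\begin{equation}\label{eq:visual}
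d(\chi(x),\chi(y))\le CL_*^{-n}\quad\text{whenever $x|_n$ and $y|_n$ share a vertex},
\end{equation}
where $L_*\ge2$ is the distance between $I_+$ and $I_-$ in $G_1$. For the main theorem we only need that $\chi$ is continuous. We identify a function $f$ on $X$ with $f\circ\chi$, and write $\norm{\cdot}_{L^p}$ for the norm of $L^p(\Sigma,\fm)$. This identification preserves $L^p$ norms.

A vertex $v\in V_n$ is represented in $X$ by its \emph{fiber}. Given $a=(a_k)\in I^{\N}$, put $v_0:=v$ and $v_k:=v_{k-1}\cdot a_k$. For each edge $u\ni v$ there is exactly one $x\in\Sigma_u$ such that $v_k\in x|_{n+k}$ for all $k$. Indeed, if $v_{k-1}=(x|_{n+k-1})^\pm$, then the next letter must be the unique edge at $\phi_\pm(a_k)$. Different choices of $u$ lead to identified sequences, so $\xi_v(a):=\chi(x)$ defines a continuous map $\xi_v\colon I^{\N}\to X$. By construction,
\begin{equation}\label{eq:fiber}
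\xi_v(a)\in\chi(\Sigma_u)\ \text{ for all } u\ni v,\qquad
\xi_v(a_1a_2\ldots)=\xi_{v\cdot a_1}(a_2a_3\ldots).
\end{equation}

\subsection{Sobolev spaces}
The following is the definition in \cite[Subsections 5.1 and 6.1]{AES}.

\begin{definition}\label{def:Sob}
For $f\in C(X)$ and $v\in V_n$ let $T_nf(v):=\int f\circ\xi_v\,d\nu_p^{\otimes\N}$, and
\[
\mathsf{E}_p(f):=\lim_{n\to\infty}\cM_p^{-n}\sum_{u\in E_n}\abs{\nabla T_nf(u)}^p\in[0,\infty].
\]
The \emph{Sobolev space} $\sF_p$ consists of the $L^p(X,\mu)$-limits of sequences $f_i\in C(X)$ such that $\mathsf{E}_p(f_i)<\infty$ and $\mathsf{E}_p(f_i-f_j)\to0$ as $i,j\to\infty$.
\end{definition}

We will see in the next section that the limit defining $\mathsf{E}_p$ is monotone. Since $\mathsf{E}_p^{1/p}$ satisfies the triangle inequality, the energies $\mathsf{E}_p(f_i)$ of a sequence as in the definition are bounded.

\section{Discrete Poincar\'e inequality}\label{sec:PI}

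Fix $p\in(1,\infty)$. To $h\colon V_n\to\R$ we associate three step functions on $\Sigma$,
\[
h^\pm(x):=h\big((x|_n)^\pm\big),\qquad Dh:=h^+-h^-.
\]
Since $\norm{Dh}_{L^p}^p=N^{-n}\sum_{u\in E_n}\abs{\nabla h(u)}^p$, the energy takes the form
\begin{equation}\label{eq:energy}
\mathsf{E}_p(f)^{1/p}=\lim_{n\to\infty}\Lambda_p^n\norm{DT_nf}_{L^p}.
\end{equation}
For $h\colon V_{n+1}\to\R$ we define its average $Ph\colon V_n\to\R$ by
\[
Ph(v):=\sum_{a\in I}\nu_p(a)\,h(v\cdot a).
\]
By \eqref{eq:fiber} and Fubini's theorem,
\begin{equation}\label{eq:tower}
PT_{n+1}f=T_nf\quad\text{for all } f\in C(X).
\end{equation}

\begin{lemma}\label{lem:step}
For all $n\ge0$ and $h\colon V_{n+1}\to\R$,
\[
\norm{DPh}_{L^p}\le\Lambda_p\norm{Dh}_{L^p}\quad\text{and}\quad
\norm{h^\pm-(Ph)^\pm}_{L^p}\le N\norm{Dh}_{L^p}.
\]
\end{lemma}

\begin{proof}
For $u\in E_n$ define $g_u\colon V_1\to\R$ by $g_u(z):=h(u\cdot z)$. By \eqref{eq:glue} we have $Ph(u^\pm)=\sum_a\nu_p(a)g_u(\phi_\pm(a))$. Assumption \ref{ass:CU} and \eqref{eq:parts} therefore give, on $\Sigma_u$,
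\[
\abs{DPh}=\Big|\sum_{z\in V_1}\divr J_p(z)\,g_u(z)\Big|
=\Big|\sum_{e\in E_1}J_p(e)\nabla g_u(e)\Big|\le\norm{J_p}_q\norm{\nabla g_u}_p .
\]
At each point of $\Sigma_u$, both $h^\pm$ and $(Ph)^\pm$ lie between $\min g_u$ and $\max g_u$. As $G_1$ is connected, we get on $\Sigma_u$
\[
\abs{h^\pm-(Ph)^\pm}\le\norm{\nabla g_u}_1\le N^{1/q}\norm{\nabla g_u}_p .
\]
Since $\nabla g_u(e)=\nabla h(ue)$, the step function equal to $\norm{\nabla g_u}_p$ on $\Sigma_u$ has $L^p$ norm $N^{1/p}\norm{Dh}_{L^p}$. Both claims follow by taking $L^p$ norms.
\end{proof}

By \eqref{eq:tower} and the first estimate of the lemma, the sequence in \eqref{eq:energy} is non-decreasing.

\begin{proposition}[Poincar\'e inequality]\label{prop:PI}
For all $n,k\ge0$ and $h\colon V_{n+k}\to\R$,
\[
\norm{h^\pm-(P^kh)^\pm}_{L^p}\le N\Lambda_p^k\norm{Dh}_{L^p}.
\]
\end{proposition}

\begin{proof}
We telescope and apply the two estimates of Lemma \ref{lem:step}:
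\[
\norm{h^\pm-(P^kh)^\pm}_{L^p}\le N\sum_{j=0}^{k-1}\norm{DP^jh}_{L^p}\le N\sum_{j=0}^{k-1}\Lambda_p^j\norm{Dh}_{L^p}.
\]
The geometric sum is at most $\Lambda_p^k$ because $\Lambda_p\ge2$.
\end{proof}

\section{Singularity of Sobolev spaces}\label{sec:sing}

We now state the main theorem. Assumptions \ref{ass:geom} and \ref{ass:CU} remain in force, and the conditions are labeled as in \cite[Theorem 8.1]{AES}.

\begin{theorem}[Singularity of Sobolev spaces]\label{thm:main}
Let $p_1,p_2\in(1,\infty)$ be distinct, and suppose that
\begin{enumerate}
\item[(B)] $\abs{\nabla U_{p_1}(e)}\ne\abs{\nabla U_{p_2}(e)}$ for some $e\in E_1$, and
\item[(C)] $J_{p_1}=J_{p_2}$.
\end{enumerate}
Then $\sF_{p_1}\cap\sF_{p_2}$ is the space of $\mu$-almost everywhere constant functions.
\end{theorem}

The additional condition (A) of \cite{AES} requires that $\nabla U_{p_1}$ and $\nabla U_{p_2}$ vanish on no edge.

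\begin{example}\label{ex:check}
On the diamond, a unit flow carries $1$ along the two outer edges and splits between the two branches. By convexity the even split of Figure \ref{fig:diamond} is optimal for every $p$, which is (C). By \eqref{eq:dual}, $\abs{\nabla U_p}=(2+4\cdot2^{-q})^{-1}$ on the outer edges, which gives (B) for all $p_1\ne p_2$. Hence Theorem \ref{thm:main} contains Theorem \ref{thm:diamond}.
\end{example}

\subsection{Oscillation}
The \emph{star} of $v\in V_n$ is $\Sigma_v:=\bigcup_{v\in u\in E_n}\Sigma_u$. For $f\in L^p(X,\mu)$ let $f_v$ be the $\fm$-average of $f$ over $\Sigma_v$, and define
\[
\omega_{p,n}(f):=\Big(\sum_{v\in V_n}\int_{\Sigma_v}\abs{f-f_v}^p\,d\fm\Big)^{1/p}.
\]
Unlike $P$ and $T_n$, the averages $f_v$ do not depend on $p$. A point $x$ lies in exactly two stars of level $n$, those of $(x|_n)^+$ and $(x|_n)^-$. So for every $h\colon V_n\to\R$,
\begin{equation}\label{eq:stars}
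\sum_{v\in V_n}\int_{\Sigma_v}\abs{f-h(v)}^p\,d\fm=\norm{f-h^+}_{L^p}^p+\norm{f-h^-}_{L^p}^p .
\end{equation}
Jensen's inequality gives $\norm{f-f_v}_{L^p(\Sigma_v)}\le2\norm{f-h(v)}_{L^p(\Sigma_v)}$, and therefore
\begin{equation}\label{eq:best}
\omega_{p,n}(f)\le4\max_\pm\norm{f-h^\pm}_{L^p}.
\end{equation}
Taking $h=0$, we see that the seminorm $\omega_{p,n}$ is continuous on $L^p(X,\mu)$.

\begin{proposition}\label{prop:osc}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item If $f\in\sF_p$, then $\sup_n\Lambda_p^n\,\omega_{p,n}(f)<\infty$.
\item If $f\in L^p(X,\mu)$ and $\inf_n\Lambda_p^n\,\omega_{p,n}(f)=0$, then $f$ is constant $\mu$-almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): First let $f\in C(X)$. By \eqref{eq:tower} and Proposition \ref{prop:PI} with $h=T_{n+k}f$,
\[
\norm{(T_{n+k}f)^\pm-(T_nf)^\pm}_{L^p}\le N\Lambda_p^{-n}\cdot\Lambda_p^{n+k}\norm{DT_{n+k}f}_{L^p}.
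\]
By \eqref{eq:fiber}, $(T_mf)^\pm(x)$ is an average of values that $f$ takes on $\Sigma_{x|_m}$. Since $f$ is uniformly continuous on $\Sigma$, it follows that $(T_mf)^\pm\to f$ uniformly. Letting $k\to\infty$ and using \eqref{eq:energy} and \eqref{eq:best}, we obtain
\[
\omega_{p,n}(f)\le4\max_\pm\norm{f-(T_nf)^\pm}_{L^p}\le4N\Lambda_p^{-n}\,\mathsf{E}_p(f)^{1/p}.
\]
A general $f\in\sF_p$ is an $L^p$-limit of continuous functions with bounded energies, so the claim follows from the continuity of $\omega_{p,n}$.

(2): Define $h\colon V_n\to\R$ by $h(v):=f_v$. By \eqref{eq:stars} we have $\norm{f-h^\pm}_{L^p}\le\omega_{p,n}(f)$, and hence $\norm{Dh}_{L^p}\le2\omega_{p,n}(f)$. As $G_0$ has only one edge, the function $(P^nh)^+$ is a constant $c_n$. Proposition \ref{prop:PI} yields
\[
\norm{f-c_n}_{L^p}\le\norm{f-h^+}_{L^p}+N\Lambda_p^n\norm{Dh}_{L^p}\le3N\Lambda_p^n\,\omega_{p,n}(f).
\]
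Thus $f$ is at distance zero from the closed subspace of constant functions.
\end{proof}

\subsection{Proof of the main theorem}
The two halves of Proposition \ref{prop:osc} combine into a criterion that involves only the graph $G_1$.

\begin{proposition}\label{prop:criterion}
Let $p_1,p_2\in(1,\infty)$, $\theta\in(0,1)$ and $\frac1r=\frac{1-\theta}{p_1}+\frac{\theta}{p_2}$. If
\begin{equation}\label{eq:criterion}
\Lambda_r<\Lambda_{p_1}^{1-\theta}\Lambda_{p_2}^{\theta},
\end{equation}
then every $f\in\sF_{p_1}\cap\sF_{p_2}$ is constant $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
For each $s$, the number $\omega_{s,n}(f)$ is the $L^s$ norm of the same function $(v,x)\mapsto f(x)-f_v$ on the disjoint union of the stars of level $n$. Therefore
\begin{align*}
\Lambda_r^n\,\omega_{r,n}(f)
&\le\Lambda_r^n\,\omega_{p_1,n}(f)^{1-\theta}\,\omega_{p_2,n}(f)^{\theta} &&\text{(H\"older's inequality)}\\
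&\le C\Big(\frac{\Lambda_r}{\Lambda_{p_1}^{1-\theta}\Lambda_{p_2}^{\theta}}\Big)^n &&\text{(Proposition \ref{prop:osc}-(1)).}
\end{align*}
The right side tends to zero. Since $f\in L^r(X,\mu)$, Proposition \ref{prop:osc}-(2) applies with the exponent $r$.
\end{proof}

Call $J\colon E_1\to\R$ \emph{uneven} if $\abs{J}$ takes at least two different non-zero values. For such $J$ and distinct $s_1,s_2\in[1,\infty)$, the vectors $\abs{J}^{s_1}$ and $\abs{J}^{s_2}$ are not proportional. So H\"older's inequality is strict:
\begin{equation}\label{eq:strict}
\norm{J}_s^2<\norm{J}_{s_1}\norm{J}_{s_2},\quad\text{where }\tfrac2s=\tfrac1{s_1}+\tfrac1{s_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Constant functions belong to every $\sF_p$. For the other inclusion, write $J:=J_{p_1}=J_{p_2}$, using (C). If $J$ were not uneven, then \eqref{eq:dual} would show, for both $i=1,2$, that $\abs{\nabla U_{p_i}}$ equals $1/\norm{J}_1$ on the support of $J$ and vanishes elsewhere. This contradicts (B), so $J$ is uneven.

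Let $\frac2r=\frac1{p_1}+\frac1{p_2}$. The conjugate exponents $s,q_1,q_2$ of $r,p_1,p_2$ satisfy $\frac2s=\frac1{q_1}+\frac1{q_2}$. Since $J$ is a unit flow, $\norm{J_r}_s\le\norm{J}_s$. Thus \eqref{eq:Lambda} and \eqref{eq:strict} give
\[
\Lambda_r^2\le N^{2/r}\norm{J}_s^2<N^{1/p_1}\norm{J}_{q_1}\cdot N^{1/p_2}\norm{J}_{q_2}=\Lambda_{p_1}\Lambda_{p_2}.
\]
This is \eqref{eq:criterion} with $\theta=\frac12$, and Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{remark}
As in the proof in \cite{AES}, the conclusion concerns the pair of exponents for which the hypotheses are assumed. If $J_p$ is independent of $p$ and (B) holds for one pair, then the flow is uneven and the proof applies to every pair of distinct exponents.
\end{remark}

\begin{remark}\label{rem:convex}
The $p$-walk dimension $d_{w,p}$ of \cite{AES} is determined by $\Lambda_p^p=L_*^{d_{w,p}}$. Condition \eqref{eq:criterion} says exactly that $(r,d_{w,r})$ lies strictly below the segment joining $(p_1,d_{w,p_1})$ and $(p_2,d_{w,p_2})$. In particular, singularity of Sobolev spaces holds on every interval where $p\mapsto d_{w,p}$ is strictly convex.
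\end{remark}

\subsection{Lipschitz functions}
The theorem on Lipschitz functions in \cite[Subsection 8.4]{AES} is the endpoint $p_2=\infty$ of the same argument.

\begin{theorem}\label{thm:Lip}
Let $p\in(1,\infty)$. If $J_p$ is uneven and $\norm{J_p}_1=L_*$, then every Lipschitz function in $\sF_p$ is constant $\mu$-almost everywhere.
\end{theorem}

\begin{proof}
Let $f\in\sF_p$ be Lipschitz. By \eqref{eq:visual}, $\abs{f-f_v}\le CL_*^{-n}$ on $\Sigma_v$ for all $v\in V_n$. Together with Proposition \ref{prop:osc}-(1), this gives
\[
\omega_{2p,n}(f)^2\le CL_*^{-n}\omega_{p,n}(f)\le C'(L_*\Lambda_p)^{-n}.
\]
The conjugate exponent $s$ of $2p$ satisfies $\frac2s=1+\frac1q$, so by \eqref{eq:strict},
\[
\Lambda_{2p}^2\le N^{1/p}\norm{J_p}_s^2<N^{1/p}\norm{J_p}_1\norm{J_p}_q=L_*\Lambda_p .
\]
Now apply Proposition \ref{prop:osc}-(2) with the exponent $2p$.
\end{proof}

The hypotheses in \cite{AES} are (A), $d_{w,p}>p$ and $\norm{J_p}_1=L_*$. They imply that $J_p$ is uneven. Indeed, otherwise $\abs{J_p}$ would be constant on $E_1$ by (A), so that $\Lambda_p=\norm{J_p}_1=L_*$ and $d_{w,p}=p$.

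\subsection{Two open examples}
We close with the two generators for which singularity is left undecided in \cite[Subsection 8.6]{AES}. Both have $\abs{I}=1$. We settle the first completely, and the second for one pair of exponents.

\begin{example}
Add to Figure \ref{fig:diamond} an edge joining the top and bottom vertices. By symmetry and uniqueness, the optimal flow vanishes on the new edge and is unchanged elsewhere. Thus (A) fails, while (B) and (C) hold as in Example \ref{ex:check}. By Theorem \ref{thm:main}, singularity holds for all $p_1\ne p_2$.
\end{example}

\begin{example}
Replace the upper branch in Figure \ref{fig:diamond} by a single edge. The optimal flow now depends on $p$, so (C) fails. The series and parallel laws give
\[
\cM_p^{-1/(p-1)}=2+(1+2^{1-p})^{-1/(p-1)}.
\]
For $p_1=\frac32$, $p_2=3$ and $\theta=\frac12$ we have $r=2$, and \eqref{eq:criterion} reads $\cM_2^{-3}<\cM_{3/2}^{-2}\cM_3^{-1}$. This holds because
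\[
(8/3)^3<19<(8-4\sqrt2)(2+2/\sqrt5)^2 .
\]
Hence $\sF_{3/2}\cap\sF_3$ consists of constants. We leave open whether this is so for every pair of distinct exponents.
\end{example}

\end{document}
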